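\documentclass[a4paper,11pt]{article}

\usepackage[english]{babel}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bE{\mathbb{E}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cQ{\mathcal{Q}}
\def\ph{\varphi}
\def\fa{\mathfrak{a}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Lee-Huang-Yang Energy for Dilute Bose Gases: \\ a Short Proof of the Upper Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the Lee-Huang-Yang upper bound for all repulsive, even, compactly supported potentials, hard cores included. Randomly deleting close pairs of particles reduces the problem, with no error in the energy, to a weak potential with the same scattering length. For this potential, a quasi-free trial state is enough.
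\end{abstract}

\section{Introduction}

According to Lee-Huang-Yang \cite{LHY}, who built on the theory of Bogoliubov \cite{Bog}, a Bose gas with density $\rho$ and scattering length $\fa$ has the ground state energy density
\begin{equation}\label{eq:LHY}
e(\rho) = 4\pi \fa \rho^2 \Big( 1 + \frac{128}{15\sqrt{\pi}} (\rho \fa^3)^{1/2} + \dots \Big)
\end{equation}
as $\rho \fa^3 \to 0$.

The first term in \eqref{eq:LHY} was established by Dyson \cite{Dy} (upper bound) and Lieb-Yngvason \cite{LY} (lower bound). Fournais-Solovej \cite{FS1,FS2} proved the lower bound to second order. As for upper bounds, Erd\H{o}s-Schlein-Yau \cite{ESY} showed that quasi-free states, already used in \cite{GA}, give the second term up to a relative error that vanishes with the coupling constant. For a fixed potential these states are not precise enough \cite{NRS}. The correct constant was reached by adding cubic correlations, in \cite{YY} for smooth potentials and, with simpler proofs, in \cite{BCS} for $V \in L^3 (\bR^3)$ and in \cite{BOS} for $V \in L^2 (\bR^3)$. The last work is based on the third order bound of \cite{BOSS}.

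Hard cores are not covered by these results. After the partial results \cite{BCOPS,BCGOPS}, they were treated by Basti-Brooks-Cenatiempo-Olgiati-Schlein, first for hard spheres \cite{BBCOS} and then for general potentials \cite{BBCOS2}. Their trial state is a quasi-free state multiplied by a Jastrow factor and then normalized. Its energy is computed with the help of a-priori bounds on local numbers of particles and of excitations. The purpose of this paper is to prove the main theorem of \cite{BBCOS2} by an argument that needs neither such bounds nor cubic correlations.

Let $V : \bR^3 \to [0,\infty]$ be measurable and even, with support in the ball $B_{r_0}$ of radius $r_0$ around the origin. On the torus $\Lambda = [-L/2,L/2]^3$, the energy of $N$ bosons is given by the quadratic form
\begin{equation}\label{eq:QN}
\cQ_N [\Psi] = \int_{\Lambda^N} \Big( \sum_{i=1}^N |\nabla_{x_i} \Psi|^2 + \sum_{i<j}^N V(x_i - x_j) |\Psi|^2 \Big) dx_1 \dots dx_N ,
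\end{equation}
with the convention $\infty \cdot 0 = 0$. The ground state energy $E_{N,L}$ is the infimum of \eqref{eq:QN} over normalized, permutation symmetric $\Psi \in H^1 (\Lambda^N)$, and
\begin{equation}\label{eq:erho}
e(\rho) = \lim_{N,L \to \infty : \, N/L^3 = \rho} \frac{E_{N,L}}{L^3} \, .
\end{equation}
For the existence of the limit see \cite{R}; we will in fact bound the limit superior. The scattering length is defined by
\begin{equation}\label{eq:defa}
8\pi \fa = \min \big\{ \cE [u] : u \text{ real}, \ u - 1 \in \dot{H}^1 (\bR^3) \big\}, \qquad \cE [u] = \int \big( 2 |\nabla u|^2 + V u^2 \big) dx .
\end{equation}
The minimizer, which exists by the direct method and is unique by strict convexity, is denoted by $f$.

\begin{theorem}\label{thm:main}
Let $V : \bR^3 \to [0,\infty]$ be measurable, even and compactly supported, with scattering length $\fa > 0$. There is $C > 0$ such that, for all sufficiently small $\rho \fa^3 > 0$,
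\begin{equation}\label{eq:main}
e(\rho) \leq 4\pi \fa \rho^2 \Big( 1 + \frac{128}{15\sqrt{\pi}} (\rho \fa^3)^{1/2} + C (\rho \fa^3)^{1/2 + 1/8} \Big) .
\end{equation}
\end{theorem}

This is \cite[Theorem 1.1]{BBCOS2}, with the explicit exponent $\delta = 1/8$. Together with \cite{FS2}, it gives \eqref{eq:LHY} for radial $V$.

The proof goes as follows. Averaging $f$ over a length $\ell \gg r_0$, we obtain the scattering solution $\ph \geq f$ of a weak potential $W$, with range $\ell$ and scattering length $\fa$. We take a quasi-free state adapted to $W$, and we would like to multiply it by the Jastrow factor built from $F = f/\ph \leq 1$. Instead, we read $F^2$ as a probability: every pair $\{i,j\}$ is marked, independently, with probability $1 - F^2 (x_i - x_j)$, and all particles belonging to a marked pair are deleted. This operation preserves the norm. The key point, Prop.~\ref{prop:comp}, is that the energy of the surviving particles, with potential $V$, never exceeds the energy of the original state, with potential $W$. Only two errors arise. We lose a fraction $O(\rho \ell^3)$ of the particles, and the quasi-free state misses the Lee-Huang-Yang term by a relative amount $O(\fa/\ell)$.

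Several ingredients are borrowed. The combination of a short-range Jastrow factor with a Bogoliubov transformation comes from \cite{BCOPS,BBCOS,BBCOS2}. Prop.~\ref{prop:soft} is a version of the computation in \cite{ESY}. Trading $V$ for a softer potential is the idea of Dyson's lemma \cite{Dy,LY}, which however gives lower bounds. Deleting both members of each close pair is how Mat\'ern \cite{M} constructed a classical hard-core point process. The new step, to our knowledge, is the use of such a thinning for quantum states, with the inequality in Prop.~\ref{prop:comp}. None of the results just quoted is used in the proof.

\section{The trial state}

Constants $C$ may depend on $V$, so we do not keep track of powers of $\fa$ in error terms. They never depend on $\rho$, $\ell$ or $L$. Throughout, $\rho$ is small enough, $N = \rho L^3$, and limits $L \to \infty$ are taken at fixed $\rho$. We write $\widehat{u} (p) = \int u(x) e^{-ip\cdot x} dx$, and we let $\Gamma (x) = 1/(8\pi |x|)$, so that $-2\Delta \Gamma$ is the Dirac mass at the origin.

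We begin with the scattering solution. The next lemma is essentially \cite[Lemma 2.1]{BBCOS2}; we include a proof.

\begin{lemma}\label{lm:f}
The minimizer $f$ is even, $0 \leq f \leq 1$, and
\begin{equation}\label{eq:EL}
\int \big( 2 \nabla f \cdot \nabla u + V f u \big) dx = 0 \qquad \text{for all real $u \in \dot{H}^1 (\bR^3)$ with } \int V u^2 dx < \infty .
\end{equation}
Moreover, $\mu = 2\Delta f$ is a non-negative measure supported in $\overline{B}_{r_0}$, with total mass $8\pi \fa$, and $1 - f = \mu * \Gamma$.
\end{lemma}

\begin{proof}
Neither reflecting $f$ nor truncating it to $[0,1]$ increases $\cE$, so the first two claims follow from uniqueness. Differentiating $\cE [f + su]$ at $s=0$ gives \eqref{eq:EL}, and \eqref{eq:EL} shows that $\mu$ vanishes outside $\overline{B}_{r_0}$. For $0 \leq \chi \in C_c^\infty (\bR^3)$ and $s > 0$, we have $0 \leq (f - s\chi)_+ \leq f$ and therefore
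\[ \cE [f] \leq \cE [(f - s\chi)_+] \leq \cE [f] - 4s \int \nabla f \cdot \nabla \chi \, dx + 2 s^2 \int |\nabla \chi|^2 dx . \]
Letting $s \to 0$, we find $\mu (\chi) = -2 \int \nabla f \cdot \nabla \chi \, dx \geq 0$. Hence $\mu$ is a non-negative measure. If $\chi = 1$ near $\overline{B}_{r_0}$, then \eqref{eq:EL} with $u = f - 1 + \chi$ reads $8\pi \fa - \mu (\chi) = 0$. Finally, $1 - f - \mu * \Gamma$ is harmonic and belongs to $L^1 + L^6$. It vanishes by the mean value property on large balls.
\end{proof}

Next, we construct the weak potential. We fix a radial $0 \leq m \in C_c^\infty (B_{1/2})$ with $\int m = 1$, and we set
\[ \ell = \rho^{-1/8}, \qquad m_\ell (x) = \ell^{-3} m (x/\ell) . \]
In particular, $\ell > 2 r_0$. We define the even functions
\begin{equation}\label{eq:defW}
\ph = m_\ell * f, \qquad \omega = 1 - \ph, \qquad g = m_\ell * \mu, \qquad W = \frac{g}{\ph}, \qquad F = \frac{f}{\ph} \, .
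\end{equation}

\begin{lemma}\label{lm:W}
We have $0 \leq \omega \leq C/\ell \leq 1/2$. The functions $g, W$ belong to $C_c^\infty (B_\ell)$, $0 \leq W \leq 2g$, and
\begin{equation}\label{eq:Wscat}
-2\Delta \ph + W \ph = 0, \qquad \int g \, dx = 8\pi \fa , \qquad \widehat{\omega} (p) = \frac{\widehat{g} (p)}{2p^2} \, .
\end{equation}
Furthermore, $0 \leq F \leq 1$, and $F (x) = 1$ for $|x| \geq r_0 + \ell/2$.
\end{lemma}

\begin{proof}
By Lemma \ref{lm:f}, $\omega = \mu * (m_\ell * \Gamma) = g * \Gamma$. By scaling, $0 \leq m_\ell * \Gamma \leq C/\ell$, which gives the bound on $\omega$. By Newton's theorem, $m_\ell * \Gamma \leq \Gamma$, with equality outside $B_{\ell/2}$. Thus $\omega \leq 1 - f$, with equality for $|x| \geq r_0 + \ell/2$. This proves the claims on $F$. The others follow directly from \eqref{eq:defW} and Lemma \ref{lm:f}.
\end{proof}

From now on $L > 4\ell$. We regard $V, W, F$ also as functions on the torus, and $|x-y|$ denotes the distance on the torus if $x,y \in \Lambda$.

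We now define a quasi-free state for the potential $W$. For a condensate density $0 \leq \rho_0 \leq 2\rho$ and for $p \in \bR^3 \setminus \{0\}$, we introduce the usual Bogoliubov coefficients
\begin{equation}\label{eq:kernels}
\begin{gathered}
t (p) = \frac{\rho_0 \widehat{g} (p)}{p^2}, \qquad \eta = -\frac{1}{4} \log (1 + 2t), \\
\widehat{\gamma} = \sinh^2 \eta = \frac{1}{2} \Big( \frac{1+t}{\sqrt{1+2t}} - 1 \Big), \qquad \widehat{\alpha} = \sinh \eta \cosh \eta = - \frac{t}{2\sqrt{1+2t}} \, .
\end{gathered}
\end{equation}
Let $\gamma, \alpha$ be the inverse Fourier transforms of $\widehat{\gamma}, \widehat{\alpha}$ on $\bR^3$, and let $\beta = \alpha + \rho_0 \omega$. With $\Lambda_+^* = (2\pi \bZ^3 / L) \setminus \{0\}$, their finite volume versions are
\[ \gamma_L (x) = \frac{1}{L^3} \sum_{p \in \Lambda_+^*} \widehat{\gamma} (p) e^{ip\cdot x}, \qquad \alpha_L (x) = \frac{1}{L^3} \sum_{p \in \Lambda_+^*} \widehat{\alpha} (p) e^{ip\cdot x} . \]
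The following elementary properties are checked in Appendix \ref{app:kernels}.

\begin{lemma}\label{lm:kernels}
We have $t \geq -1/4$, the functions $\widehat{\gamma}, \widehat{\alpha}$ are integrable, and
\begin{equation}\label{eq:small}
\| \gamma \|_\infty + \| \beta \|_\infty \leq C \rho^{3/2} .
\end{equation}
The number $\gamma (0) \geq 0$ depends continuously on $\rho_0$ and vanishes for $\rho_0 = 0$. The sequence $(\eta (p))_{p \in \Lambda_+^*}$ is square summable. As $L \to \infty$, the functions $\gamma_L, \alpha_L$ stay bounded in $L^\infty (\Lambda)$ and in $L^2 (\Lambda)$, they converge pointwise to $\gamma, \alpha$, and
\begin{equation}\label{eq:kinlim}
\frac{1}{L^3} \sum_{p \in \Lambda_+^*} p^2 \widehat{\gamma} (p) \to \int p^2 \widehat{\gamma} (p) \frac{dp}{(2\pi)^3} < \infty .
\end{equation}
\end{lemma}

To make up for the particles that will be deleted, we start from a density slightly larger than $\rho$. By the intermediate value theorem, we can fix $0 \leq \rho_0 \leq \rho_1$ with
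\begin{equation}\label{eq:choice}
\rho_0 + \gamma (0) = \rho_1 := \rho + 10 \rho^2 \ell^3 = \rho + 10 \rho^{13/8} .
\end{equation}
Let $\cF$ be the bosonic Fock space over $L^2 (\Lambda)$, with vacuum $\Omega$. We denote annihilation operators by $a_x$ in position space and by $\hat{a}_p$ in momentum space, and we define the normalized vector
\begin{equation}\label{eq:Phi}
\Phi = \exp \Big[ \sqrt{\rho_0 L^3} \, (\hat{a}_0^* - \hat{a}_0) \Big] \exp \Big[ \frac{1}{2} \sum_{p \in \Lambda_+^*} \eta (p) \big( \hat{a}_p^* \hat{a}_{-p}^* - \hat{a}_p \hat{a}_{-p} \big) \Big] \Omega .
\end{equation}
The first exponential shifts $a_x$ by $\sqrt{\rho_0}$. Conjugation with the second maps $\hat{a}_p$ to $\cosh \eta (p) \, \hat{a}_p + \sinh \eta (p) \, \hat{a}_{-p}^*$. Hence, expectations in $\Phi$ of products of the fields $b_x = a_x - \sqrt{\rho_0}$ and $b_x^*$ are given by Wick's theorem, with
\begin{equation}\label{eq:wick}
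\langle \Phi, b_x \Phi \rangle = 0, \qquad \langle \Phi, b_x^* b_y \Phi \rangle = \gamma_L (x-y), \qquad \langle \Phi, b_x b_y \Phi \rangle = \alpha_L (x-y) .
\end{equation}
The kinetic energy of $\Phi$ is $\sum_{p \in \Lambda_+^*} p^2 \widehat{\gamma} (p) < \infty$. In particular, its $n$-particle component $\Phi^{(n)}$ belongs to $H^1 (\Lambda^n)$.

It remains to delete particles. A \emph{graph} $G$ on $\{1, \dots , n\}$ is a set of unordered pairs $\{i,j\}$, $i \neq j$, which we think of as the marked pairs. The surviving particles form the set $S(G)$ of isolated vertices, that is, of indices belonging to no pair in $G$. We define
\begin{equation}\label{eq:trial}
\theta_G = \prod_{\{i,j\} \in G} \sqrt{1 - F^2 (x_i - x_j)} \prod_{\{i,j\} \notin G} F (x_i - x_j), \qquad \Psi_G = \theta_G \, \Phi^{(n)} .
\end{equation}
Expanding the product of $(1-F^2) + F^2 = 1$ over all pairs, we see that
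\begin{equation}\label{eq:unity}
\sum_{G \text{ on } \{1, \dots , n\}} \theta_G^2 = 1 .
\end{equation}
Writing $\sum_G$ for the sum over all $n \geq 0$ and all graphs on $\{1, \dots , n\}$, we thus have $\sum_G \| \Psi_G \|^2 = 1$. Our trial state is the mixture of the $\Psi_G$, with the variables outside $S(G)$ traced out. Its energy is $\sum_G \cQ_G$, where
\begin{equation}\label{eq:QG}
\cQ_G = \int_{\Lambda^n} \Big( \sum_{i \in S(G)} |\nabla_{x_i} \Psi_G|^2 + \sum_{i,j \in S(G), \, i<j} V (x_i - x_j) |\Psi_G|^2 \Big) dx_1 \dots dx_n .
\end{equation}
Notice that $\cQ_G$ contains no derivatives in the deleted variables. As a consequence, the square roots in \eqref{eq:trial} are never differentiated.

Theorem \ref{thm:main} follows from two propositions. The first says that enough particles survive, the second bounds their energy.

\begin{proposition}\label{prop:number}
We have
\[ P_L := \sum_{G : \, |S(G)| \geq N} \| \Psi_G \|^2 \to 1 \qquad \text{as } L \to \infty . \]
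\end{proposition}

\begin{proposition}\label{prop:energy}
The weak derivatives in \eqref{eq:QG} exist in $L^2 (\Lambda^n)$, and
\[ \limsup_{L \to \infty} \frac{1}{L^3} \sum_G \cQ_G \leq 4\pi \fa \rho^2 \Big( 1 + \frac{128}{15\sqrt{\pi}} (\rho \fa^3)^{1/2} \Big) + C \rho^{21/8} . \]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $|S(G)| \geq N$, and select $N$ indices in $S(G)$. Permuting them leaves $G$ invariant, so $\Psi_G$ is symmetric in the corresponding variables. In \eqref{eq:QG} we drop all terms involving other indices; they are non-negative. Applying the definition of $E_{N,L}$ for fixed values of the other variables, we obtain $\cQ_G \geq E_{N,L} \| \Psi_G \|^2$. Therefore
\[ E_{N,L} \, P_L \leq \sum_G \cQ_G . \]
Dividing by $L^3$ and using Prop.~\ref{prop:number} and Prop.~\ref{prop:energy}, we arrive at \eqref{eq:main}.
\end{proof}

\section{Number of particles in the trial state}

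We prove Prop.~\ref{prop:number} with Chebyshev's inequality. Let $\bE$ denote expectation with respect to the probability measure on configurations $(n; x_1, \dots , x_n)$ with density $|\Phi^{(n)}|^2$. Its correlation functions are
\[ \varrho_k (x_1, \dots , x_k) = \langle \Phi, a_{x_1}^* \dots a_{x_k}^* a_{x_k} \dots a_{x_1} \Phi \rangle . \]
From \eqref{eq:wick}, we find $\varrho_1 = \rho_0 + \gamma_L (0)$ and
\[ \varrho_2 (x,y) = \big( \rho_0 + \alpha_L (x-y) \big)^2 + 2\rho_0 \big( \gamma_L (0) + \gamma_L (x-y) \big) + \gamma_L (0)^2 + \gamma_L (x-y)^2 . \]
We have $\rho_0 + \alpha = \rho_0 \ph + \beta$. By Lemma \ref{lm:kernels}, $\varrho_2 (x,0)$ therefore converges, pointwise and boundedly as $L \to \infty$, to
\begin{equation}\label{eq:pair}
\varrho (x) = \big( \rho_0 \ph (x) + \beta (x) \big)^2 + 2\rho_0 \big( \gamma (0) + \gamma (x) \big) + \gamma (0)^2 + \gamma (x)^2 .
\end{equation}

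\begin{proof}[Proof of Prop.~\ref{prop:number}]
Let $\chi_{ij}$ be the indicator function of $|x_i - x_j| < \ell$, and let $D = \sum_{i \neq j} \chi_{ij}$. Wherever $\theta_G \neq 0$, all pairs $\{i,j\} \in G$ satisfy $\chi_{ij} = 1$, because $F = 1$ outside $B_\ell$. Hence $|S(G)| \geq n - D$ there. With \eqref{eq:unity}, it follows that $P_L$ is at least the probability of the event $n - D \geq N$.

By \eqref{eq:small} and \eqref{eq:pair}, $\varrho \leq \rho_0^2 + C \rho^{5/2} \leq 2\rho^2$. With \eqref{eq:choice}, we obtain
\[ \lim_{L \to \infty} \frac{\bE (n - D)}{L^3} = \rho_1 - \int_{B_\ell} \varrho \, dx \geq \rho + \Big( 10 - \frac{8\pi}{3} \Big) \rho^2 \ell^3 > \rho . \]
By Chebyshev's inequality, it is thus enough to show that $n$ and $D$ have variance $o(L^6)$.

Let $K$ denote constants that may depend on $\rho$, but not on $L$. By Wick's theorem and Lemma \ref{lm:kernels}, $\varrho_k \leq K$ for $k \leq 4$. For $k=1,2$, consider the Wick expansion of $\varrho_{2k} (x_1, \dots , x_k, y_1, \dots , y_k)$. The terms with no contraction between an $x_i$ and a $y_j$ add up to $\varrho_k (x) \varrho_k (y)$. Therefore
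\[ \big| \varrho_{2k} (x,y) - \varrho_k (x) \varrho_k (y) \big| \leq K \sum_{i,j=1}^k \big( |\gamma_L| + |\alpha_L| \big) (x_i - y_j) . \]
Moreover, $\int_\Lambda (|\gamma_L| + |\alpha_L|) \, dx \leq K L^{3/2}$, by Lemma \ref{lm:kernels} and Cauchy-Schwarz. We conclude that both
\begin{align*}
\operatorname{Var} n &= \int_\Lambda \varrho_1 + \int_{\Lambda^2} (\varrho_2 - \varrho_1^2) , \\
\operatorname{Var} D &= 2 \int_{\Lambda^2} \chi_{12} \, \varrho_2 + 4 \int_{\Lambda^3} \chi_{12} \chi_{13} \, \varrho_3 + \int_{\Lambda^4} \chi_{12} \chi_{34} \, (\varrho_4 - \varrho_2 \otimes \varrho_2)
\end{align*}
are bounded by $K L^{9/2}$.
\end{proof}

\section{Energy of the trial state}

On $\cF$, consider the Hamilton operator with the weak potential $W$,
\[ \cH_W = \sum_{p \in \Lambda_+^*} p^2 \hat{a}_p^* \hat{a}_p + \frac{1}{2} \int dx dy \, W (x-y) \, a_x^* a_y^* a_y a_x . \]
The next proposition is the heart of the paper. Its proof, given in Sect.~\ref{sec:comp}, uses no property of $\Phi$ other than $\Phi^{(n)} \in H^1 (\Lambda^n)$.

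\begin{proposition}\label{prop:comp}
The weak derivatives in \eqref{eq:QG} exist in $L^2 (\Lambda^n)$, and
\[ \sum_G \cQ_G \leq \langle \Phi, \cH_W \Phi \rangle . \]
\end{proposition}

The right-hand side can be computed explicitly, as in \cite{ESY}.

\begin{proposition}\label{prop:soft}
We have
\[ \lim_{L \to \infty} \frac{\langle \Phi, \cH_W \Phi \rangle}{L^3} \leq 4\pi \fa \rho_1^2 \Big( 1 + \frac{128}{15\sqrt{\pi}} (\rho_1 \fa^3)^{1/2} \Big) + C \Big( \frac{\rho^{5/2}}{\ell} + \rho^3 \Big) . \]
\end{proposition}

\begin{proof}
By \eqref{eq:kinlim}, \eqref{eq:pair} and dominated convergence, the limit equals
\[ e_W = \int p^2 \widehat{\gamma} \, \frac{dp}{(2\pi)^3} + \frac{1}{2} \int W \varrho \, dx . \]
Using $1 = \ph + \omega$, we rewrite \eqref{eq:pair} as
\[ \varrho = \ph \, \big[ \rho_0^2 \ph + 2\rho_0 \big( \beta + \gamma + \gamma (0) \big) \big] + \big[ 2\rho_0 \omega \big( \gamma + \gamma (0) \big) + \beta^2 + \gamma^2 + \gamma (0)^2 \big] . \]
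The second bracket is bounded by $C \epsilon$, where $\epsilon = \rho^{5/2}/\ell + \rho^3$, by Lemma \ref{lm:W} and \eqref{eq:small}. Recall that $\int W \leq 16 \pi \fa$, $W \ph = g$, $\int g = 8\pi \fa$ and $\beta = \alpha + \rho_0 \omega$. We obtain
\[ \frac{1}{2} \int W \varrho \, dx \leq 4\pi \fa \big( \rho_0^2 + 2\rho_0 \gamma (0) \big) + \rho_0 \int g \, \Big( \alpha + \gamma + \frac{\rho_0 \omega}{2} \Big) dx + C \epsilon . \]
The first term is at most $4\pi \fa \rho_1^2$. In the second we switch to momentum space, where $\rho_0 \widehat{g} = p^2 t$ and $\rho_0 \widehat{\omega} = t/2$. Inserting \eqref{eq:kernels}, we find
\[ e_W - 4\pi \fa \rho_1^2 - C \epsilon \leq \int p^2 \Big[ (1+t) \widehat{\gamma} + t \widehat{\alpha} + \frac{t^2}{4} \Big] \frac{dp}{(2\pi)^3} = \frac{1}{2} \int p^2 h (t (p)) \frac{dp}{(2\pi)^3} , \]
with
\[ h (t) = \sqrt{1+2t} - 1 - t + \frac{t^2}{2} \, . \]
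The function $h$ is increasing on $(-1/2, \infty)$, since $h' (t) = (1+2t)^{-1/2} - (1-t) \geq 0$ by convexity of $(1+2t)^{-1/2}$. Because $g \geq 0$, we have $t (p) \leq 8\pi \fa \rho_1 / p^2$. Hence
\[ \frac{1}{2} \int p^2 h (t (p)) \frac{dp}{(2\pi)^3} \leq \frac{(8\pi \fa \rho_1)^{5/2}}{4\pi^2} \int_0^\infty \Big( k^3 \sqrt{k^2+2} - k^4 - k^2 + \frac{1}{2} \Big) dk . \]
The integrand has the primitive $\frac{1}{5} (k^2+2)^{5/2} - \frac{2}{3} (k^2+2)^{3/2} - \frac{k^5}{5} - \frac{k^3}{3} + \frac{k}{2}$, which vanishes at infinity. The integral is therefore $8\sqrt{2}/15$, and the right-hand side equals $4\pi \fa \rho_1^2 \cdot \frac{128}{15\sqrt{\pi}} (\rho_1 \fa^3)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:energy}]
We combine Prop.~\ref{prop:comp} with Prop.~\ref{prop:soft}, and we recall that $\rho_1 = \rho + 10 \rho^{13/8}$ and $\rho^{5/2}/\ell = \rho^{21/8}$.
\end{proof}

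\section{Comparison with the weak potential}\label{sec:comp}

To prove Prop.~\ref{prop:comp}, we first study one particle moving among fixed scatterers. For measurable $U : \Lambda \to [0,\infty]$ and $\psi \in H^1 (\Lambda)$, let
\[ q_U [\psi] = \int_\Lambda \Big( |\nabla \psi|^2 + \frac{1}{2} U |\psi|^2 \Big) dx \in [0,\infty] . \]

\begin{lemma}\label{lm:one}
If $\psi \in H^1 (\Lambda)$, then $F\psi \in H^1 (\Lambda)$ and $q_V [F\psi] \leq q_W [\psi]$.
\end{lemma}

\begin{proof}
We start on $\bR^3$, with $\psi \in C_c^\infty (\bR^3)$. Let $v = \psi/\ph \in C_c^\infty (\bR^3)$, so that $F\psi = fv$. We have $|\nabla (fv)|^2 = f^2 |\nabla v|^2 + \nabla f \cdot \nabla (f |v|^2)$, and $u = f |v|^2$ is admissible in \eqref{eq:EL}. This gives the first equality in
\[ \int \Big( |\nabla (F\psi)|^2 + \frac{V}{2} |F\psi|^2 \Big) dx = \int f^2 |\nabla v|^2 dx \leq \int \ph^2 |\nabla v|^2 dx = \int \Big( |\nabla \psi|^2 + \frac{W}{2} |\psi|^2 \Big) dx . \]
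The inequality holds because $0 \leq f \leq \ph$. The last equality follows like the first, from $-2\Delta \ph + W\ph = 0$.

Outside $B_\ell$ we have $F = 1$ and $V = W = 0$, so the first and the last integrand coincide there. The inequality between their integrals therefore remains true if we integrate only over $B_\ell$. Every $\psi \in C^\infty (\Lambda)$ agrees on $B_\ell$ with a function in $C_c^\infty (\bR^3)$. Adding the common integral over $\Lambda \setminus B_\ell$, we obtain the claim for $\psi \in C^\infty (\Lambda)$.

For general $\psi$, take smooth $\psi_k \to \psi$ in $H^1 (\Lambda)$. Then $q_W [\psi_k] \to q_W [\psi]$, while $F\psi_k$ is bounded in $H^1 (\Lambda)$ and converges to $F\psi$ in $L^2 (\Lambda)$. The claim follows from weak lower semicontinuity and Fatou's lemma.
\end{proof}

Since $F \leq 1$ and $V, W \geq 0$, the lemma extends to any number of scatterers, however close to each other, without error terms. We write $F_y = F (\cdot - y)$, and similarly $V_y, W_y$.

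\begin{lemma}\label{lm:many}
Let $y_1, \dots , y_k \in \Lambda$ and $\psi \in H^1 (\Lambda)$. Then $F_{y_1} \cdots F_{y_k} \psi \in H^1 (\Lambda)$ and
\[ q_{V_{y_1} + \dots + V_{y_k}} \big[ F_{y_1} \cdots F_{y_k} \psi \big] \leq q_{W_{y_1} + \dots + W_{y_k}} [\psi] . \]
\end{lemma}

\begin{proof}
By Lemma \ref{lm:one}, multiplication by $F_y$ preserves $H^1 (\Lambda)$. For $\xi \in H^1 (\Lambda)$ and $U \geq 0$, the same lemma and the bound $U |F_y \xi|^2 \leq U |\xi|^2$ give
\[ q_{U + V_y} [F_y \xi] \leq q_{U + W_y} [\xi] . \]
We apply this successively for $j = 1, \dots , k$, with $y = y_j$, $\xi = F_{y_{j+1}} \cdots F_{y_k} \psi$ and $U = \sum_{i<j} W_{y_i} + \sum_{i>j} V_{y_i}$. Each step removes one factor $F_{y_j}$ and turns $V_{y_j}$ into $W_{y_j}$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:comp}]
Fix $n$. For $1 \leq i \leq n$, let $J_i = \prod_{j \neq i} F (x_i - x_j)$. We apply Lemma \ref{lm:many} in the variable $x_i$, with scatterers at $x_j$, $j \neq i$, and we integrate over the $x_j$. It follows that $\nabla_{x_i} (J_i \Phi^{(n)}) \in L^2 (\Lambda^n)$ and that the function
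\[ A_i = \big| \nabla_{x_i} (J_i \Phi^{(n)}) \big|^2 + \frac{1}{2} \sum_{j \neq i} V (x_i - x_j) \big| J_i \Phi^{(n)} \big|^2 \]
satisfies
\begin{equation}\label{eq:Ai}
\int_{\Lambda^n} A_i \leq \int_{\Lambda^n} \Big( \big| \nabla_{x_i} \Phi^{(n)} \big|^2 + \frac{1}{2} \sum_{j \neq i} W (x_i - x_j) \big| \Phi^{(n)} \big|^2 \Big) .
\end{equation}

Let now $G$ be a graph on $\{1, \dots , n\}$ with $i \in S(G)$, and let $G \setminus i$ be the graph induced on the other $n-1$ vertices. No pair containing $i$ belongs to $G$. Hence
\begin{equation}\label{eq:factor}
\Psi_G = \theta_{G \setminus i} \, J_i \Phi^{(n)} ,
\end{equation}
where $\theta_{G \setminus i}$, defined as in \eqref{eq:trial}, is bounded and independent of $x_i$. In particular, $\nabla_{x_i} \Psi_G = \theta_{G \setminus i} \nabla_{x_i} (J_i \Phi^{(n)}) \in L^2 (\Lambda^n)$. In \eqref{eq:QG}, we assign half of each pair interaction to each of the two particles. Adding the non-negative interactions with the deleted particles, we obtain
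\[ \cQ_G \leq \sum_{i \in S(G)} \int_{\Lambda^n} \theta_{G \setminus i}^2 \, A_i . \]
As $G$ runs through the graphs with $i \in S(G)$, the graph $G \setminus i$ runs exactly once through all graphs on the other $n-1$ vertices. By \eqref{eq:unity}, the weights $\theta_{G \setminus i}^2$ add up to one. Thus
\[ \sum_{G \text{ on } \{1, \dots , n\}} \cQ_G \leq \sum_{i=1}^n \int_{\Lambda^n} A_i \leq \int_{\Lambda^n} \Big( \sum_{i=1}^n \big| \nabla_{x_i} \Phi^{(n)} \big|^2 + \sum_{i<j}^n W (x_i - x_j) \big| \Phi^{(n)} \big|^2 \Big) , \]
where we used \eqref{eq:Ai}. Summing over $n$ concludes the proof.
\end{proof}

\appendix

\section{Properties of the kernels: proof of Lemma \ref{lm:kernels}}\label{app:kernels}

Since $g \geq 0$ is even and supported in $B_\ell$, the function $\widehat{g} (p) = \int g(x) \cos (p \cdot x) \, dx$ is non-negative for $|p| \leq 1/\ell$. For all $p \neq 0$, we have
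\begin{equation}\label{eq:tbound}
|t (p)| \leq \frac{16 \pi \fa \rho}{p^2} \, .
\end{equation}
For $|p| \geq 1/\ell$, this gives $|t| \leq C \rho^{3/4} \leq 1/4$. Hence $t \geq -1/4$ everywhere. In this range, \eqref{eq:kernels} and \eqref{eq:Wscat} imply $|\eta|, |\widehat{\alpha}| \leq |t|$ and
\begin{equation}\label{eq:ptw}
\widehat{\gamma} + \widehat{\gamma}^2 = \widehat{\alpha}^2 = \frac{t^2}{4 (1+2t)} \leq \min \{ |t|, t^2 \}, \qquad |\widehat{\beta}| = \frac{|t|}{2} \Big| 1 - \frac{1}{\sqrt{1+2t}} \Big| \leq C \min \{ |t|, t^2 \} .
\end{equation}
By \eqref{eq:tbound}, $\widehat{\gamma} \geq 0$ and $|\widehat{\beta}|$ are bounded by $C \min \{ \rho/p^2, \rho^2/|p|^4 \}$, whose integral is $C \rho^{3/2}$. This proves \eqref{eq:small} and, by dominated convergence, the continuity of $\gamma (0)$ in $\rho_0$. Clearly $\gamma = 0$ if $\rho_0 = 0$.

Now fix $\rho$ and $\rho_0$. Since $\widehat{g}$ is a Schwartz function, $\eta$ is square summable on $\Lambda_+^*$. For the same reason, each of the functions
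\[ \widehat{\gamma} \, e^{ip\cdot x}, \quad \widehat{\alpha} \, e^{ip\cdot x}, \quad |\widehat{\alpha}|, \quad \widehat{\gamma}^2, \quad \widehat{\alpha}^2, \quad p^2 \widehat{\gamma} \]
is bounded in absolute value by $M (p) = K |p|^{-2} (1+p^2)^{-1}$, for some constant $K$ depending on $\rho$. All of them are continuous for $p \neq 0$. Their Riemann sums over $\Lambda_+^*$ are integrals of step functions, constant on the cubes of side $2\pi/L$ centered at the points $q \in \Lambda_+^*$. On such a cube $|p| \leq 2|q|$, so the step functions are dominated by the integrable function $M (p/2)$. Hence the Riemann sums converge to the corresponding integrals. Together with Parseval's identity, this proves the remaining claims. \qed

\end{document}
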